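\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\nphi}{{\mathfrak N}_\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{JONES PROJECTIONS AND NEAREST POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varphi$ be a normal semifinite faithful weight on a von Neumann
algebra $M$, and let $N$ be the intersection of an arbitrary family of von
Neumann subalgebras $N_i$ with $\varphi$-preserving normal conditional
expectations. Carpi proved that, if $\varphi$ is semifinite on $N$, then the
Jones projection of $N$ is the infimum of those of the $N_i$. We derive
this theorem from one minimization over a ball of $M$ and the Pythagorean
identity, without unbounded operators or ergodic theorems.
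\end{abstract}

\section{Introduction}

Let $\Omega$ be a cyclic and separating unit vector for a von Neumann
algebra $M$, and let $N$ be the intersection of a family $\{N_i:i\in I\}$
of von Neumann subalgebras. The projections $e$ and $e_i$ onto
$\overline{N\Omega}$ and $\overline{N_i\Omega}$ obviously satisfy
$e\leq\bigwedge_{i\in I}e_i$. Equality means that a vector which can be
approximated from each $N_i\Omega$ separately can be approximated using
operators that lie in all the $N_i$ at once.

For a tracial vector, equality follows from the work of Skau \cite{Skau}.
Jones and Xu obtained it for certain conformal nets and conjectured it for
all inclusions of completely rational nets
\cite[Lemma 4.14 and Remark 4.15]{JonesXu}. Carpi \cite{Carpi} settled the
conjecture by showing that equality holds whenever the $N_i$ admit normal
conditional expectations preserving the vector state. His main result
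\cite[Theorem 3.3]{Carpi} covers normal semifinite faithful weights as
well. Its proof attaches closed operators to the vectors in the domain of
the Tomita involution, and uses modular theory to determine the algebras
with which these operators are affiliated.

Mean ergodic theory, as developed by Kov\'acs and Sz\H{u}cs \cite{KS} and
by K\"ummerer and Nagel \cite{KN}, offers a second route (see
\cite[Theorem 2.2]{RV} for the same scheme in another setting). One forms
the convex hull of the semigroup generated by the expectations. By the
Alaoglu--Birkhoff theorem \cite{AB}, for each $a\in M$ it contains maps
$T_n$ with $T_n(a)\Omega\to(\bigwedge_i e_i)a\Omega$. One then lifts the
limit to $M$ by weak compactness and checks that the lift lies in $N$. With
the help of lower semicontinuity this also works for weights, and we regard
that proof as known.

In this note we prove Carpi's theorem in full (Theorem \ref{main} and
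Corollary \ref{state}) by a more direct argument. For a vector state it
runs as follows. Let $\xi$ be fixed by all the $e_i$, and let $x\Omega$ be
a point nearest to $\xi$ in the weakly compact set
$\{y\Omega:y\in M,\ \|y\|\leq r\}$. If $x$ were not in $N_i$, the
expectation onto $N_i$ would keep $x$ in the ball and bring $x\Omega$
strictly closer to $\xi$. So $x\in N$, and $x\Omega\to\xi$ as
$r\to\infty$ because $\Omega$ is cyclic.

Finding fixed points by minimizing a distance is a classical idea. It
underlies the proofs of the mean ergodic theorem in \cite{Birkhoff,AB}, and
nearest point maps are a standard tool for invariant convex sets, cf.\
\cite{MVV}. The simplification here comes from minimizing the distance to
$\xi$ over a whole ball of $M$. Of the ergodic proof this retains only
compactness and semicontinuity: the expectations are never composed or
averaged, and there is no ergodic limit to construct, identify or lift.

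\section{Preliminaries and notations}

Throughout, $\varphi$ denotes a normal semifinite faithful (n.s.f.) weight
on a von Neumann algebra $M$, and $\sigma^\varphi$ is its modular group. We
write
\[
\|x\|_\varphi=\varphi(x^*x)^{1/2}\in[0,+\infty],\qquad
\nphi=\{x\in M:\|x\|_\varphi<\infty\}.
\]
The GNS Hilbert space $\HH_\varphi$ is the completion of the vector space
$\nphi$ in the norm $\|\cdot\|_\varphi$, and $x_\varphi$ is the image in
$\HH_\varphi$ of $x\in\nphi$. For $x\in M$, the symbol $\|x\|$ always means
the operator norm.

A normal weight is the pointwise supremum on $M_+$ of the normal positive
functionals $\psi$ that it majorizes (\cite{Haagerup}; see also
\cite[\S 1]{Stratila}). For each such $\psi$, the Cauchy--Schwarz
inequality gives
\[
\psi(x^*x)^{1/2}=\sup\{|\psi(y^*x)|:y\in M,\ \psi(y^*y)\leq1\}.
\]
Hence the familiar fact that $\|\cdot\|_\varphi$ is $\sigma$-weakly lower
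semicontinuous on $M$: it is a supremum of $\sigma$-weakly continuous
functions. This provides the nearest points that we need.

\begin{proposition}\label{nearest}
For any $\xi\in\HH_\varphi$ and $r\geq0$, the function
$d(x)=\|\xi-x_\varphi\|$ attains its minimum on
$\{x\in\nphi:\|x\|\leq r\}$.
\end{proposition}

\begin{proof}
Put $d=+\infty$ on $M\setminus\nphi$. Then
\[
d(x)=\sup_{a\in\nphi}\bigl(\|x-a\|_\varphi-\|\xi-a_\varphi\|\bigr),
\qquad x\in M.
\]
Indeed, for $x\notin\nphi$ both sides are infinite, and for $x\in\nphi$ one
uses the triangle inequality and lets $a_\varphi\to\xi$. Thus $d$ is
$\sigma$-weakly lower semicontinuous, and it attains its minimum on the
$\sigma$-weakly compact ball $\{x\in M:\|x\|\leq r\}$. A minimizer lies in
$\nphi$ because $d(0)<\infty$.
\end{proof}

\section{Results}

For a von Neumann subalgebra $P\subset M$, let $\HH_P$ be the closure of
$\{x_\varphi:x\in\nphi\cap P\}$ in $\HH_\varphi$. As in \cite{Carpi}, we
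call $P$ {\it modular covariant} if $\varphi|_P$ is semifinite and
$\sigma_t^\varphi(P)=P$ for every $t\in\RR$. Its {\it Jones projection} is
the orthogonal projection $e_P$ onto $\HH_P$.

By Takesaki's theorem \cite{Takesaki}, modular covariance of $P$ is
equivalent to the existence of a faithful normal conditional expectation
$E$ from $M$ onto $P$ with $\varphi\circ E=\varphi$ on $M_+$. We use only
the following standard properties of $E$ \cite[\S 10]{Stratila}:
\begin{equation}\label{expectation}
\|E(x)\|\leq\|x\|,\qquad E(x)\in\nphi\cap P,\qquad
E(x)_\varphi=e_Px_\varphi\qquad(x\in\nphi).
\end{equation}
The first holds for every conditional expectation. For the other two, the
inequality $E(x)^*E(x)\leq E(x^*x)$ gives
$\|E(x)\|_\varphi\leq\|x\|_\varphi$. So $x_\varphi\mapsto E(x)_\varphi$
extends to an idempotent contraction with range $\HH_P$, which must be the
orthogonal projection.

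\begin{theorem}\label{main}
Let $\varphi$ be an n.s.f.\ weight on $M$, let $N_i$, $i\in I$, be modular
covariant von Neumann subalgebras with Jones projections $e_i$, and put
$N=\bigcap_{i\in I}N_i$. Then
\[
\HH_N=\bigcap_{i\in I}\HH_{N_i}.
\]
If moreover $\varphi|_N$ is semifinite, then $N$ is modular covariant and
its Jones projection is $\bigwedge_{i\in I}e_i$.
\end{theorem}

\begin{proof}
Clearly $\HH_N\subset\bigcap_i\HH_{N_i}$. Conversely, let
$\xi\in\bigcap_i\HH_{N_i}$ and $\varepsilon>0$, and pick $a\in\nphi$ with
$\|\xi-a_\varphi\|<\varepsilon$. By Proposition \ref{nearest}, choose $x$
minimizing $\|\xi-x_\varphi\|$ on $B=\{y\in\nphi:\|y\|\leq\|a\|\}$.

Let $E_i$ be the $\varphi$-preserving expectation onto $N_i$. By
(\ref{expectation}), $E_i(x)$ belongs to $B$, and
$x_\varphi-E_i(x)_\varphi$ is orthogonal to $\HH_{N_i}$, which contains
$\xi-E_i(x)_\varphi$. The Pythagorean identity and the choice of $x$ give
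\[
\|\xi-E_i(x)_\varphi\|^2+\|x-E_i(x)\|_\varphi^2
=\|\xi-x_\varphi\|^2\leq\|\xi-E_i(x)_\varphi\|^2 .
\]
Since $\varphi$ is faithful, $x=E_i(x)\in N_i$ for every $i$. Thus
$x\in\nphi\cap N$ and
$\|\xi-x_\varphi\|\leq\|\xi-a_\varphi\|<\varepsilon$, which proves that
$\xi\in\HH_N$.

The last assertion follows, since
$\sigma_t^\varphi(N)=\bigcap_i\sigma_t^\varphi(N_i)=N$ for all $t\in\RR$.
\end{proof}

\begin{corollary}\label{state}
Let $M$ act on $\HH$ with a cyclic and separating unit vector $\Omega$, and
put $\omega=(\Omega,\cdot\,\Omega)$. Suppose that each of the von Neumann
subalgebras $N_i\subset M$, $i\in I$, is the range of an
$\omega$-preserving faithful normal conditional expectation. Then
$N=\bigcap_{i\in I}N_i$ satisfies
\[
\overline{N\Omega}=\bigcap_{i\in I}\overline{N_i\Omega},
\]
that is, $e=\bigwedge_{i\in I}e_i$ for the corresponding projections.
\end{corollary}

\begin{proof}
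Take $\varphi=\omega$ and identify $\HH_\omega$ with $\HH$ by
$x_\omega\mapsto x\Omega$.
\end{proof}

Takesaki's theorem enters the proof of Theorem \ref{main} only to supply
the expectations $E_i$. When these are given, as in Corollary \ref{state},
the proof of the equality of subspaces uses no modular theory at all.

\end{document}
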